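\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{algo}{\par\medskip\noindent\begin{minipage}{\textwidth}\hrule\medskip}{\medskip\hrule\end{minipage}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}

\title{Short Proofs for Online Combinatorial Allocation from Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buyers with independent XOS valuations arrive one at a time, and each must be given a bundle of the remaining items on the spot. D\"utting, Kesselheim, Lucier, Reiffenh\"auser, and Singla proved that one sample per buyer is enough for a constant competitive ratio. Their constant was $576$. Cristi and Zhang, and Kaplan and Naori, recently reached the optimal constant $2$.

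We give a simpler proof of this theorem, also with the constant $2$. A fair coin decides whether all items are released at the start, or each item is released after the departure of the buyer who wins it in the sample. The two outcomes together earn the expected optimum. The proof consists of one counting identity and one symmetry, and it needs no induction and no availability probabilities. In a separate section we give a short proof of the second theorem of D\"utting et al., on $(2+\epsilon)$-competitive posted prices from polynomially many samples.
\end{abstract}

\section{Introduction}

In online combinatorial allocation, $m$ items are to be divided among $n$ buyers who arrive in sequence. Each buyer reveals a valuation over bundles, drawn independently from her own distribution, and must be served before the next one arrives. The benchmark is the expected welfare of the best allocation in hindsight. If the distributions are known and the valuations are XOS, Feldman, Gravin, and Lucier \cite{FGL15} obtain half of this benchmark. No algorithm can guarantee more, even for one item \cite{KS78}.

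D\"utting, Kesselheim, Lucier, Reiffenh\"auser, and Singla \cite{DKL24} showed that a constant fraction remains attainable when each distribution is known only through a single sample. Their proof combines a greedy algorithm with rounded prices, a secretary argument, a tree-coloring argument, a supermartingale, and a reduction from two samples to one. Chawla and Dang \cite{CD26a} lowered the ratio from $576$ to $6\sqrt3$. Cristi and Zhang \cite{CZ26} and Kaplan and Naori \cite{KN26} then obtained $2$.

The proof of \cite{CZ26} is the simplest that we know. As in \cite{KN26}, each buyer requests a bundle. An induction over the buyers determines the conditional probability that a requested item is still free, and a resampling loop discards items at exactly the rate that compensates for this probability. This suggests a question:
\begin{quote}
\emph{Can the single-sample theorem be proved without tracking the availability of items at all?}
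\end{quote}
We show that it can.

\subsection{Counting Requests for a Single Item}\label{sec:single}

Suppose that buyers request one item independently, with probabilities that sum to at most one. Every request is either the first one, or the next one after the request of some buyer $k$. Serving the first request collects the value of the first kind. For the second kind, draw an independent cutoff that equals $k$ with the probability that $k$ makes a request, and serve the first request after the cutoff. In expectation this collects the total value of the second kind. A fair coin between the two rules therefore earns half of all requested value.

This cutoff rule and this decomposition appear in the single-item contention resolution scheme of Dughmi, Livanos, and Nuti \cite{DLN26}. They assume independent requests and build an independent cutoff from additional samples. In our problem a single sample has to supply the requests and the cutoffs together, so both kinds of independence are lost.

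\subsection{Online Combinatorial Allocation}

Our main result is a short proof of the following theorem. It implies Theorems 1.1 and 3.1 of \cite{DKL24}, which give the ratio $576$ in the same models.

\begin{theorem}\label{thm:main}
For XOS buyers, and hence for submodular buyers, there is a $2$-competitive online allocation algorithm that uses one sample per buyer. The guarantee also holds in the Game of Googol.
\end{theorem}

\head{The Sample's Winner as the Cutoff.}
We generate requests as in \cite{CZ26,KN26}. The current buyer requests her share of an offline allocation in which future buyers are represented by their samples, and each past buyer by a random choice between her sample and her real valuation. The new step is to let the cutoff of an item be its owner in the offline allocation \emph{of the sample itself}. This cutoff is correlated with the requests. However, given all requests after buyer $k$, her share of the sample's allocation has the same distribution as her own request. The counting argument needs nothing more.

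\head{What Is Saved.}
The resampling loop of \cite{CZ26}, its geometric series, and the induction on conditional probabilities all disappear. Conflicts are resolved with one coin and one extra offline computation for the entire run. The proof in Section~\ref{sec:alloc} uses no outside result.

\subsection{Posted-Price Mechanisms}

For completeness we also reprove the other main result of \cite{DKL24}, their Theorem 1.2. The two proofs are independent of each other.

\begin{theorem}\label{thm:prices}
For XOS buyers and every $\epsilon\in(0,1]$, there is a truthful $(2+\epsilon)$-competitive mechanism that posts one fixed price per item and uses $O(m/\epsilon^3)$ samples per buyer.
\end{theorem}

\head{Pairing Price Moves.}
The original proof finds prices at which every item sells with probability about $1/2$. It uses Kakutani's theorem, a VC-dimension bound, and a limit of perturbations to handle ties. We instead run the market on successive samples, raise the prices of sold items, and lower those of unsold items. The analysis pairs each decrease with the increase that it undoes.

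\subsection{Further Related Work}

\noindent\textbf{Single-Sample Prophet Inequalities.}
Azar, Kleinberg, and Weinberg \cite{AKW14} initiated this subject, and Rubinstein, Wang, and Weinberg \cite{RWW20} obtained the ratio $2$ for one item. Chawla and Dang \cite{CD26b} obtain a constant ratio for subadditive buyers, also using tentative bundles computed on randomly mixed profiles.

\head{Learning Prices.}
Rubinstein and Singla \cite{RS26} prove Theorem~\ref{thm:prices} with only $O(\log\log m)$ samples for constant $\epsilon$, using smoothing and a tailored form of swap regret. Our sample bound is much weaker, and its merit is the elementary proof. Like them, we train each item's price on successive samples and post the prices of a random round. Our update is the classical up-and-down rule for locating a median \cite{DM48}. An ascending price process for unit-demand buyers appears in \cite{DKL24}.

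\section{Preliminaries}

\noindent\textbf{Valuations.}
A valuation $v$ on the subsets of $[m]$ is \emph{XOS} if it is a maximum of finitely many nonnegative additive functions. Monotone submodular valuations with $v(\emptyset)=0$ are XOS \cite{LLN06}. For each XOS valuation $v$ and bundle $B$, fix \emph{supporting prices} $a_j(v,B)\ge0$ for $j\in B$, such that
\begin{equation}\label{eq:xos}
v(B')\ \ge\ \sum_{j\in B'}a_j(v,B)\quad\text{for all }B'\subseteq B,\text{ with equality for }B'=B.
\end{equation}
The coefficients of an additive function that attains the maximum at $B$ have this property.

\head{Offline Rules and Competitive Ratio.}
An \emph{offline rule} $A$ maps each profile $\bv=(v_1,\dots,v_n)$ to disjoint bundles $A_1(\bv),\dots,A_n(\bv)$. It is \emph{optimal} if it always maximizes the welfare $\sum_i v_i(A_i(\bv))$, whose maximum we denote by $\OPT(\bv)$. As in \cite{DKL24}, the arrival order is adversarial and fixed in advance, and we number the buyers in that order. Their real valuations $\br$ are drawn from an unknown product distribution $D$, and a \emph{sample} is an independent draw from $D$. An online algorithm with welfare $\ALG$ is \emph{$\alpha$-competitive} if $\E[\ALG]\ge\E[\OPT(\br)]/\alpha$.

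\head{Game of Googol.}
In this model an adversary fixes two valuations $f_i^0,f_i^1$ for each buyer $i$. Independent fair bits $\sigma_i$ determine the sample $s_i=f_i^{\sigma_i}$ and the real valuation $r_i=f_i^{1-\sigma_i}$. The algorithm sees $\bs$ at the start and $r_i$ when buyer $i$ arrives. A guarantee here implies the same guarantee with one sample from $D$: draw $f_i^0,f_i^1$ independently from buyer $i$'s distribution, and average over these draws.

\section{Online Allocation from One Sample}\label{sec:alloc}

We prove the following statement. Theorem~\ref{thm:main} is the case of an optimal rule $A$.

\begin{theorem}\label{thm:googol}
For every offline rule $A$, the algorithm below satisfies, in the Game of Googol with XOS buyers,
\[
\E[\ALG]\ \ge\ \frac12\,\E\Big[\sum_{i=1}^n r_i(A_i(\br))\Big].
\]
\end{theorem}

\subsection{The Algorithm and Its Analysis}

\begin{algo}
\textbf{Release Algorithm.}
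\begin{enumerate}
\item Toss a fair coin. On \emph{heads}, release all items before the first arrival. On \emph{tails}, release the items of $A_k(\bs)$ just after buyer $k$ is served, for each $k$.
\item When buyer $i$ arrives, form the profile
\[
\bh^i=(z^i_1,\dots,z^i_{i-1},\,r_i,\,s_{i+1},\dots,s_n),
\]
where each $z^i_\ell$ is $s_\ell$ or $r_\ell$ according to a fresh fair coin. Buyer $i$ \emph{requests} $T_i=A_i(\bh^i)$. She receives all items of $T_i$ that are released and not yet allocated.
\end{enumerate}
\end{algo}

\noindent\textbf{Proof Overview.}
Call $a_j(r_i,T_i)$ the \emph{bid} of buyer $i$ on an item $j\in T_i$. For $0\le k\le n$, let $N_k(j)$ be the \emph{next bid} on $j$ after time $k$. This is the bid of the first buyer $i>k$ who requests $j$, or $0$ if there is no such buyer. Write $N_k(B)=\sum_{j\in B}N_k(j)$. Since $r_i$ is an entry of $\bh^i$, the function $N_k$ is determined by $\bh^{k+1},\dots,\bh^n$.

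The first lemma counts the bids. The second lets us replace $T_k$ by $A_k(\bs)$ in that count.

\begin{lemma}[Counting]\label{lem:count}
For every outcome, $\ \sum_{i=1}^n r_i(T_i)=N_0([m])+\sum_{k=1}^n N_k(T_k)$.
\end{lemma}

\begin{lemma}[Symmetry]\label{lem:sym}
For every $k\in[n]$, the tuples $(\bh^k,\bh^{k+1},\dots,\bh^n)$ and $(\bs,\bh^{k+1},\dots,\bh^n)$ have the same distribution.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:googol}]
An item goes to the first buyer who requests it after its release. By \eqref{eq:xos}, each buyer values the items she receives at no less than the sum of her bids on them. So the welfare is at least $N_0([m])$ on heads. The bundles $A_k(\bs)$ are disjoint, so on tails it is at least $\sum_k N_k(A_k(\bs))$. The coin of Step 1 is independent of $\bs$ and of all the $\bh^i$. Therefore
\begin{align*}
2\,\E[\ALG]\ &\ge\ \E\Big[N_0([m])+\sum_{k=1}^n N_k(A_k(\bs))\Big]\\
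&=\ \E\Big[N_0([m])+\sum_{k=1}^n N_k(T_k)\Big] &&\text{(Lemma~\ref{lem:sym})}\\
&=\ \sum_{i=1}^n\E[r_i(T_i)]. &&\text{(Lemma~\ref{lem:count})}
\end{align*}
Finally, $\bh^i$ is distributed as $\bs$, and hence as $\br$. Its $i$-th entry is $r_i$, so $\E[r_i(T_i)]=\E[r_i(A_i(\br))]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}: Counting Bids}

By \eqref{eq:xos}, the left side is the sum of all bids. The first bid on item $j$ is $N_0(j)$. Every other bid on $j$ is the next bid $N_k(j)$ after exactly one buyer $k$ with $j\in T_k$. The last buyer $k$ who requests $j$ has $N_k(j)=0$. So the right side is also the sum of all bids. \qed

\subsection{Proof of Lemma~\ref{lem:sym}: Exchanging a Request for the Sample}

Write $z^i_\ell=f_\ell^{\rho_{i\ell}}$, where the bit $\rho_{i\ell}$ is $\sigma_\ell$ plus the algorithm's fresh coin, modulo $2$. Then all the bits $\sigma_\ell$ and $\rho_{i\ell}$ are mutually independent and fair. Condition on $\sigma_{k+1},\dots,\sigma_n$ and on all $\rho_{i\ell}$ with $i>k$. This fixes $\bh^{k+1},\dots,\bh^n$. It also fixes the last $n-k$ entries of $\bh^k$ and of $\bs$, and these agree. The first $k$ entries are selected by the bits
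\[
(\rho_{k1},\dots,\rho_{k,k-1},\,1-\sigma_k)\ \text{ in }\bh^k,
\qquad
(\sigma_1,\dots,\sigma_k)\ \text{ in }\bs.
\]
Under the conditioning, each of these two vectors is uniform on $\{0,1\}^k$. So $\bh^k$ and $\bs$ have the same conditional distribution. \qed

\head{Remark on Running Time.}
The algorithm calls $A$ at most $n+1$ times. The greedy rule of \cite{DNS05} is a deterministic $2$-approximation for XOS buyers that runs in polynomial time with demand and XOS oracles. Using it as $A$ gives a polynomial-time $4$-competitive algorithm.

\section{Posted Prices from Polynomially Many Samples}

We now prove Theorem~\ref{thm:prices}. Assume, as usual, that $W=\E[\OPT(\br)]$ is finite. In the \emph{market at prices $\bp$}, each buyer in turn takes a bundle of remaining items that maximizes her value minus its price. Ties are broken by any fixed rule that chooses the empty bundle whenever it is optimal. Let $G(\bv)=\max_i v_i([m])$, which is at most $\OPT(\bv)$. By the tie-breaking convention, item $j$ can sell on profile $\bv$ only if $G(\bv)>p_j$.

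\subsection{The Mechanism and Its Analysis}

\begin{algo}
\textbf{Up-and-Down Mechanism.} Let $q=\lceil 3+6/\epsilon\rceil$, $K=mq^2$, and $R=mq^3$.
\begin{enumerate}
\item Let $\mu$ be the largest value of $G$ on $q$ samples. Set $\eta=\mu/K$, and set $c^1_j=0$ for every item $j$.
\item For $t=1,\dots,R$, run the market on a fresh sample $\bv^t$ at prices $p^t_j=\eta c^t_j$. Set $c^{t+1}_j=c^t_j+1$ if item $j$ sells, and $c^{t+1}_j=\max\{c^t_j-1,0\}$ otherwise.
\item Choose $t\in[R]$ uniformly at random, and post $\bp^t$ to the real buyers.
\end{enumerate}
\end{algo}

The mechanism uses $q+R=O(m/\epsilon^3)$ samples. It is truthful because the prices do not depend on the real buyers.

\head{Proof Overview.}
Fix an optimal rule $A$. Let $w_j(\bv)=a_j(v_i,A_i(\bv))$ if $j\in A_i(\bv)$, and let $w_j(\bv)=0$ if $j$ is unallocated. Put $\bar w_j=\E[w_j(\br)]$, so that $\sum_j\bar w_j=W$. Give item $j$ the \emph{score}
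\[
y^t_j=\begin{cases}p^t_j&\text{if $j$ sells in round $t$,}\\ (\bar w_j-p^t_j)^+&\text{otherwise,}\end{cases}
\]
where $x^+=\max\{x,0\}$. The first lemma is the revenue-plus-utility bound of \cite{FGL15}, which \cite{DKL24} also use. It shows that expected scores are a lower bound on welfare. The second shows that the scores of item $j$ average nearly $\bar w_j/2$.

\begin{lemma}\label{lem:fgl}
Fix prices $\bp$, and let $\pi_j$ be the probability that item $j$ sells on a profile drawn from $D$. The expected welfare is at least $\sum_j\big(\pi_jp_j+(1-\pi_j)(\bar w_j-p_j)^+\big)$.
\end{lemma}

\begin{lemma}\label{lem:pair}
For every outcome and every item $j$, $\ \sum_{t=1}^R y^t_j\ge\frac12(R-c^{R+1}_j)\,\bar w_j-\frac12R\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:prices}]
The prices $\bp^t$ are independent of $\bv^t$ and of $\br$. By Lemma~\ref{lem:fgl}, posting them earns expected welfare at least $\sum_j\E[y^t_j]$. Averaging over $t$ and applying Lemma~\ref{lem:pair} gives
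\[
2\,\E[\ALG]\ \ge\ \sum_j\Big(1-\frac{\E[c^{R+1}_j]}{R}\Big)\bar w_j-m\,\E[\eta].
\]
When $c^t_j\ge K$, the price of $j$ is at least $\mu$, so the counter can rise only if $G(\bv^t)>\mu$. Hence $c^{R+1}_j\le K+|\{t:G(\bv^t)>\mu\}|$. By symmetry among $q+1$ samples, $\Pr[G(\bv^t)>\mu]\le1/(q+1)$. Thus $\E[c^{R+1}_j]\le K+R/q=2R/q$. Bounding a maximum by a sum gives $\E[\mu]\le qW$, so $m\,\E[\eta]\le W/q$. We conclude that
\[
\E[\ALG]\ \ge\ \frac12\Big(1-\frac3q\Big)W\ \ge\ \frac{W}{2+\epsilon}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fgl}: Revenue Plus Utility}

The expected revenue is $\sum_j\pi_jp_j$. Fix a buyer $i$, and let $\tilde\bv$ consist of $r_i$ and fresh independent draws for all other buyers. Then $\tilde\bv\sim D$. The set $M_i$ of items left for buyer $i$ depends only on $r_1,\dots,r_{i-1}$, so it is independent of $\tilde\bv$. It contains $j$ with probability at least $1-\pi_j$. Buyer $i$ could take those $j\in M_i\cap A_i(\tilde\bv)$ for which $w_j(\tilde\bv)>p_j$. By \eqref{eq:xos}, her expected utility is therefore at least
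\[
\sum_j(1-\pi_j)\,\E_{\bv\sim D}\big[\mathbf 1[j\in A_i(\bv)]\,(w_j(\bv)-p_j)^+\big].
\]
Summing over $i$ gives $\sum_j(1-\pi_j)\,\E[(w_j(\bv)-p_j)^+]$, which is at least $\sum_j(1-\pi_j)(\bar w_j-p_j)^+$ by convexity. Welfare is revenue plus total utility. \qed

\subsection{Proof of Lemma~\ref{lem:pair}: Pairing Ups with Downs}

View $c^t_j$ as the height of a stack. A round in which $j$ sells is pushed onto the stack. A round in which $j$ does not sell pops the top round, if there is one, and is paired with it. The two rounds of a pair have prices $p$ and $p+\eta$ for some $p$, so their scores add up to
\[
p+(\bar w_j-p-\eta)^+\ \ge\ \bar w_j-\eta.
\]
An unpaired round without a sale has price $0$ and score $\bar w_j$. The only other rounds are the $c^{R+1}_j$ sales left on the stack, and their scores are nonnegative. So the total score is at least $(R-c^{R+1}_j)(\bar w_j-\eta)/2$, which implies the claim. \qed

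\section{Open Problems}

The proof of Theorem~\ref{thm:googol} uses that the arrival order is fixed before the bits $\sigma_i$ are drawn. This is the model of the theorems in \cite{DKL24}, and we make no claim about their corollary on order-oblivious secretary algorithms. Is there an equally short proof of a constant ratio when the order may depend on the bits? Also, the Release Algorithm is not truthful. Can a truthful mechanism achieve a constant ratio with one sample? The ratio obtained in \cite{RS26} is $O(\log\log m)$.

\end{document}
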